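# Variation of Bergman kernels without a Kähler total space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuji's theorem says that the relative Bergman kernel metric of a pseudoeffective adjoint bundle on a smooth projective family has semipositive curvature. The theorem is known for Kähler fibrations. We prove it, together with its pluricanonical version, for large classes of non-Kähler fibrations. In particular, it holds for every proper fibration whose general fibres have dimension $n$ and algebraic dimension at least $n-1$. This threshold is optimal. For arbitrary smooth families of Kähler manifolds, where semipositivity can fail, we prove a sharp lower bound for the curvature that is independent of the line bundle.

## 1. Introduction

Let $f:X\to S$ be a proper surjective holomorphic map of connected complex manifolds, with connected fibres and relative dimension $n\ge1$. Let $S^\circ\subset S$ be the complement of a proper analytic subset, chosen so that $f$ is a submersion over $S^\circ$. Write $X_W=f^{-1}(W)$.

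Let $(L,h)$ be a *pseudoeffective* line bundle on $X$: locally $h=e^{-\varphi}$, with $\varphi$ plurisubharmonic (psh). For $m\ge1$, $s\in S^\circ$ and $x\in X_s$, put
$$
I_s(u)=\int_{X_s}|u|^{2/m}e^{-\varphi/m},\qquad
B_m(x)=\sup\{|u(x)|^2:\ u\in H^0(X_s,mK_{X_s}+L),\ I_s(u)\le1\}.
$$
Thus $B_1$ is the fibrewise Bergman kernel.

We say that $f$ has **Bergman positivity** if the following holds for every pseudoeffective $(L,h)$ and every $m\geq 1$. Either $B_m=0$ almost everywhere, or $B_m^{-1}$ defines a singular metric on $mK_{X/S}+L$ whose curvature current is semipositive on all of $X$.

### Known results

Tsuji's main theorem [T] is the case of a smooth projective family and $m=1$. Berndtsson [B] treated smooth Kähler fibrations with smooth $h$. Berndtsson–Păun [BP1, BP2] proved Bergman positivity for projective fibrations; see also [PT, HPS]. Cao [C] and Zhou–Zhu [ZZ] extended it to Kähler fibrations, using the optimal extension method of Guan–Zhou [GZ].

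Recent work strengthens the conclusion for Kähler fibrations, to singular Nakano positivity [IMW] and to higher direct images [QZZ]; see also [W].

To my knowledge, the existing general theorems on Bergman positivity require $X$ to be Kähler locally over $S$, up to modification. This is stronger than requiring Kähler fibres. Under the latter hypothesis, Hu–Liu [HL] recently proved invariance of plurigenera, using the minimal model program.

### New results

A proper map is *locally Kähler* if every point of its target has a neighbourhood with Kähler preimage. A composition of such maps need not be locally Kähler.

**Theorem A.** *The map $f$ has Bergman positivity in each of the following cases.*

*(a) The fibre $X_s$ has algebraic dimension at least $n-1$ for all $s\in S^\circ$ outside a pluripolar set.*

*(b) Locally over $S^\circ$, the map $f$ is a finite composition of proper locally Kähler maps between complex manifolds.*

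*(c) Locally over $S^\circ$, there is a smooth closed semipositive $(1,1)$-form on $X$ whose restriction to the fibres has rank at least $n-1$ everywhere.*

*(d) The fibres over $S^\circ$ are Kähler and, locally over $S^\circ$, there is a smooth closed real $(1,1)$-form on $X$ whose class on each fibre is nef of numerical dimension at least $n-1$.*

*For every $n\ge2$, each of (a), (c), (d) becomes false if $n-1$ is replaced by $n-2$.*

The Kähler theorem is case (b) with a single map. In (a)–(c), even the fibres need not be bimeromorphic to Kähler manifolds. For example, (a) covers all families of Kodaira surfaces and of non-Kähler properly elliptic surfaces. Taking $L$ trivial shows that, in all four cases, $K_{X/S}$ is pseudoeffective when the very general fibre has nonnegative Kodaira dimension.

For a real form $\gamma=i\sum\gamma_{j\bar k}dz_j\wedge d\bar z_k$ and $(1,0)$-vectors $A,B,V$, write
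$$
|V|_\gamma^2=\sum\gamma_{j\bar k}V_j\bar V_k,\qquad
T_\gamma(A,B,V)=\sum(\partial_j\gamma_{k\bar l}-\partial_k\gamma_{j\bar l})A_jB_k\bar V_l .
$$
The tensor $T_\gamma$ is $\partial\gamma$, up to a factor $i$.

Suppose that $f$ is a submersion with Kähler fibres. Kodaira–Spencer stability and a partition of unity on $S$ give a smooth real $(1,1)$-form $\omega$ on $X$ that is Kähler on every fibre. It need not be closed on $X$. Define a semipositive form $\theta_\omega$ by
$$
|V|^2_{\theta_\omega}=\tfrac12\sum_{1\le j<k\le n}|T_\omega(e_j,e_k,V)|^2,
$$
where $(e_j)$ is an $\omega$-orthonormal basis of the vertical tangent space. This form vanishes on vertical vectors. Hence $\theta_\omega\le f^*\kappa$ for some continuous $(1,1)$-form $\kappa$ on $S$.

**Theorem B.** *Let $f$ be any proper submersion with Kähler fibres, and let $\omega,\kappa$ be as above. For every pseudoeffective $(L,h)$ and every $m\ge 1$, either $B_m=0$ almost everywhere or*
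$$
i\partial\bar\partial\log B_m\ \ge\ -m\,f^*\kappa .
$$
*For every $n\ge2$ and $m\ge1$, equality occurs in an example with $\kappa>0$.*

If $d\omega=0$ we can take $\kappa=0$, which again recovers Tsuji's theorem.

As in [T], these are statements about curvature currents, so they concern $B_m$ almost everywhere. We do not claim the refinements on every individual fibre that extension theorems give in the Kähler case.

### Method

The Bochner inequality for a Hermitian metric contains a torsion term. We apply it to degenerating metrics $P+\sum\varepsilon_j\alpha_j$, whose torsion need not become small relative to the metric. The main observation is that the torsion term nevertheless disappears on the *minimal representatives of a fixed class* (Lemma 6). The mechanism is that of Tikhonov regularization: the penalty term of a minimizer tends to zero with the penalty parameter.

## 2. Preliminaries

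We use the following results.

**(Q1) Local $L^{2/m}$ extension** [BP2, PT]. Let $G$ be a holomorphic map from a ball to $\mathbb C^d$, with $|G|\le1$ and rank $d$ along $Z=G^{-1}(0)$. Let $\varphi$ be psh on the ball. For each holomorphic $m$-canonical form $u$ on $Z$ with $\int_Z|u|^{2/m}e^{-\varphi/m}\le1$, there is a holomorphic $m$-canonical form $U$ on the ball with
$$
U|_Z=u\otimes(dG_1\wedge\dots\wedge dG_d)^m,\qquad \int|U|^{2/m}e^{-\varphi/m}\le C.
$$
The constant $C$ is independent of $G,\varphi,u$.

**(Q2) Optimal extension on a disc** [GZ]. Consider a holomorphic vector bundle with a smooth semipositively curved Hermitian metric near a closed disc. Every vector $v$ at the centre extends to a holomorphic section on the disc whose squared norm has mean value at most $|v|^2$.

**(Q3) Coherence** [C, §3]. For psh $\varphi$, the germs $F$ with $|F|^{2/m}e^{-\varphi/m}$ locally integrable form a coherent ideal sheaf.

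**(Q4) Countability** [F]. The Douady space of a second countable complex space is second countable. Hence so are relative Douady spaces.

We also use Grauert's direct image and base change theorems, generic flatness, resolution of singularities, Hironaka's flattening theorem [H], and Yau's solution of the Calabi conjecture.

Call a measurable function *essentially psh* if it is locally bounded above and agrees almost everywhere with a psh function, possibly $\equiv-\infty$. This is a local property. Closed pluripolar sets are removable for essentially psh functions that are locally bounded above near them. Bergman positivity says that $\log B_m$, computed in local frames, is essentially psh.

**Lemma 1.** *The kernel $B_m$ is upper semicontinuous over $S^\circ$ and locally bounded near every point of $X$.*

*Let $W\subset S^\circ$ be a coordinate ball. Suppose that $\log B_m\circ\sigma$ is essentially subharmonic for every local holomorphic section $\sigma$ of $f$ over every affine line in $W$. Then $\log B_m$ is essentially psh on $X_W$.*

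*Proof.* Local boundedness follows as in [BP2]: apply (Q1) with $G=f-s$ in small coordinate balls, and then the mean value inequality for $|U|^{2/m}$.

If $s_j\to s\in S^\circ$ and $I_{s_j}(u_j)\le1$, Montel's theorem gives a subsequential limit $u$ on $X_s$. Fatou's lemma and upper semicontinuity of $\varphi$ give $I_s(u)\le1$. This proves upper semicontinuity.

Now take coordinates in which $f$ is a projection. Every nonvertical affine line is a section over a line in $W$. By Fubini's theorem, the distributional Levi form of $\max(\log B_m,-j)$ is nonnegative in all nonvertical directions. By density it is nonnegative in all directions. Let $j\to\infty$. ∎

## 3. A criterion over curves

In Sections 3–5, $f:X\to\Omega$ is a proper submersion with connected fibres onto a domain in $\mathbb C$ with coordinate $t$. Put $\beta=i\,dt\wedge d\bar t$.

For a Hermitian metric $g$ on $X$ with orthonormal basis $e_0,\dots,e_n$, define
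$$
|V|^2_{\tau_g}=\tfrac12\sum_{0\le j<k\le n}|T_g(e_j,e_k,V)|^2 .
$$

**Definition.** Let $c\ge0$. We say that $f$ has *defect at most $c$* if, for every disc $D\Subset\Omega$, there is a uniformly bounded sequence of continuous functions $\eta_l\ge0$ on $X_D$, tending to zero in measure, with the following property.

For each $l$ there are a constant $C$ and smooth semipositive $(1,1)$-forms $\alpha_1,\dots,\alpha_k$ near $\overline{X_D}$, with $\alpha_k>0$, such that the metrics $g=P+\sum_{j=1}^k\varepsilon_j\alpha_j$ satisfy
$$
\tau_g\le(c+\eta_l)\beta+C\sum_{j=1}^k\frac{\varepsilon_j}{\varepsilon_{j-1}}\,\alpha_j . \tag{1}
$$
Here $P=p(t)\beta\ge\beta$ is any smooth form on $D$, and $1=\varepsilon_0\ge\varepsilon_1\ge\dots\ge\varepsilon_k>0$ are arbitrary.

**Theorem C.** *If $f$ has defect at most $c$ and $i\partial\bar\partial\varphi\ge mc\beta$, then $\log B_m\circ\sigma$ is essentially subharmonic for every local holomorphic section $\sigma$ of $f$.*

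We will verify (1) in two ways.

**Lemma 2.** *Put $\alpha_0=\beta$. Let $\alpha_1,\dots,\alpha_k$ be smooth semipositive forms on $X$, with $\alpha_k>0$. Suppose that on compact sets*
$$
|T_{\alpha_j}(A,B,V)|\le C\big(|A|_{\alpha_{j-1}}|B|_{\alpha_j}+|A|_{\alpha_j}|B|_{\alpha_{j-1}}\big)|V|_{\alpha_j}\qquad(1\le j\le k). \tag{2}
$$
*Then $f$ has defect at most $0$.*

*Proof.* The form $P$ is closed. A $g$-unit vector has $\alpha_j$-length at most $\varepsilon_j^{-1/2}$ for $0\le j\le k$. Thus, for $g$-unit vectors $A,B$,
$$
|T_g(A,B,V)|\le2C\sum_j(\varepsilon_j/\varepsilon_{j-1})^{1/2}|V|_{\alpha_j}.
$$
Squaring and summing gives (1) with $c=\eta_l=0$. ∎

**Lemma 3.** *Let $\omega$ be a smooth real $(1,1)$-form that is Kähler on the fibres. Choose $R$ so that $\alpha_1=\omega+R\beta>0$ near $\overline{X_D}$. Then*
$$
\tau_{P+\varepsilon\alpha_1}\le\theta_\omega+C\varepsilon\alpha_1,
$$
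*with $C$ independent of $P\ge\beta$ and $\varepsilon>0$.*

*Proof.* Put $g=P+\varepsilon\alpha_1$, so that $T_g=\varepsilon T_\omega$. Let $e_1,\dots,e_n$ be vertical and $\omega$-orthonormal. Complete the vectors $e_j/\sqrt\varepsilon$ to a $g$-orthonormal basis by a vector $e_0$.

Then $e_0$ is $\alpha_1$-orthogonal to the fibre and $|dt(e_0)|\le1$. So $|e_0|_{\alpha_1}$ is uniformly bounded. The claim follows from
$$
|V|_{\tau_g}^2=|V|^2_{\theta_\omega}+\frac\varepsilon2\sum_{j=1}^n|T_\omega(e_0,e_j,V)|^2 . \qquad∎
$$

## 4. The main estimate

We first need a form of Demailly's regularization [D]. We include a proof, which uses a comparison of charts as in [BK].

**Lemma 4.** *Let $\omega$ be a Hermitian metric on $X$, and let $e^{-\varphi}$ be a singular metric with psh weights. Near any compact set there are smooth metrics $e^{-\varphi_\delta}$ such that:*

- *$\varphi_\delta\ge\varphi$, the $\varphi_\delta$ are locally uniformly bounded above, and $\varphi_\delta\to\varphi$ as $\delta\to0$;*
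- *$i\partial\bar\partial\varphi_\delta\ge-\ell_\delta\,\omega$, where the functions $\ell_\delta\ge0$ are uniformly bounded and tend to zero almost everywhere.*

*Proof.* Take finitely many trivializing charts and smooth real functions $\rho_a$, compactly supported in them, with $\sum\rho_a^2=1$ near the compact set. In chart $a$, convolve the weight with a radial kernel supported in $\delta/2\le|z|\le\delta$. Let $w_a$ be the weight of the resulting local metric, expressed in a common frame on overlaps. It is smooth and psh, and it decreases to $\varphi$ as $\delta\to0$.

We claim that the differences $w_a-w_b$ are bounded on compact subsets of overlaps, uniformly in $\delta$. For a psh weight $v$, let $\hat v(x,\delta)$ be its maximum on the closed ball of radius $\delta$ about $x$. Convexity in $\log\delta$ gives $0\le\hat v(x,2\delta)-\hat v(x,\delta)\le C$ for small $\delta$. Harnack's inequality then shows that the spherical mean of $v$ at radius $\delta$ differs from $\hat v(x,\delta)$ by a bounded amount. So does the convolution. Balls in different charts are comparable, and weights in different frames differ by smooth functions. The claim follows.

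Set
$$
\varphi_\delta=\log\sum_a\rho_a^2e^{w_a},\qquad p_a=\rho_a^2e^{w_a-\varphi_\delta},\qquad
R_\delta=i\partial\bar\partial\varphi_\delta-\sum_ap_a\,i\partial\bar\partial w_a .
$$
The first assertion is clear, and $i\partial\bar\partial\varphi_\delta\ge R_\delta$. The claim gives $p_a\le C\rho_a^2$. By convexity of $\log\sum\exp$,
$$
R_\delta\ge\sum_ap_a\,i\partial\bar\partial\log\rho_a^2\ge-C'\omega .
$$
This holds on the dense open set where each $\rho_a$ is nonzero or locally zero. So $R_\delta\ge -C'\omega$ everywhere, by continuity.

At a fixed point, $R_\delta$ is a continuous function of the $1$-jets of the differences $w_a-w_b$. It vanishes when these jets vanish, because $\sum\rho_a^2=1$. Psh functions lie in $W^{1,1}_{\rm loc}$, so these jets tend to zero almost everywhere. Hence $R_\delta\to0$ almost everywhere. Take $\ell_\delta$ to be the negative part of its least eigenvalue. ∎

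For the rest of this section, assume that $f$ has defect at most $c$ and that $i\partial\bar\partial\varphi\ge c\beta$. Fix a disc $D=\{|t-t_0|<r\}\Subset\Omega$ with $r\le1$. Put
$$
\chi=(r^2-|t-t_0|^2)^3,\qquad p=\frac{r^2}{(r^2-|t-t_0|^2)^2},\qquad P=p\beta,\qquad \Phi=\varphi-\log\chi .
$$
Then $P\ge\beta$ is complete on $D$, and
$$
i\partial\bar\partial\Phi\ge3P+c\beta,\qquad \chi_{t\bar t}=|\chi_t|^2/\chi-3p\chi. \tag{3}
$$

In coordinates $z_0=t,z_1,\dots,z_n$, write an $L^{-1}$-valued $(0,n)$-form as
$$
\zeta=\sum_{j=0}^n\zeta_j\ \iota_{\partial/\partial\bar z_j}(d\bar z_0\wedge\dots\wedge d\bar z_n).
$$
Its restriction to a fibre has coefficient $\zeta_0$, and $\bar\partial\zeta$ has coefficient $\sum\partial_{\bar j}\zeta_j$. For a real $(1,1)$-form $\gamma$, define
$$
\gamma[\zeta]=\int_{X_D}\sum\gamma_{j\bar k}\,\bar\zeta_j\zeta_k\,e^{\Phi}d\lambda,
\qquad
\|\zeta\|_t^2=\int_{X_t}|\zeta_0|^2e^{\varphi}d\lambda .
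$$
Here $d\lambda$ is Lebesgue measure in the relevant coordinates. Both integrands are globally defined densities.

Fix a smooth $\bar\partial$-closed $L^{-1}$-valued $(0,n)$-form $\xi$ on $X$. Consider the affine space
$$
\mathcal A=\{\chi\xi+\bar\partial w:\ w\text{ smooth with compact support in }X_D\}.
$$
It does not depend on any metric. The quantities $P[\cdot]$ and $\alpha_j[\cdot]$ are finite on $\mathcal A$. Every $\zeta\in\mathcal A$ satisfies $\bar\partial\zeta=\bar\partial\chi\wedge\xi$. The squared norm of this form with weight $e^\Phi$ is
$$
E=\int_D\frac{|\chi_t|^2}{\chi}\,\|\xi\|_t^2\,d\lambda<\infty .
$$

We will use the following consequence of the parallelogram law twice.

> **(M)** Let $\gamma\ge0$. A sequence in the $\gamma$-closure of $\mathcal A$ along which $\gamma[\cdot]$ tends to $\inf_{\mathcal A}\gamma[\cdot]$ is Cauchy for this seminorm. Its densities therefore converge in $L^1$. In particular, their integrals against a uniformly bounded sequence of functions tending to zero in measure tend to zero.

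**Lemma 5.** *Let $g$ be one of the metrics in (1). Let $\zeta$ be the element of least $g$-norm in the $g$-closure of $\mathcal A$. Then*
$$
(3P+c\beta)[\zeta]\le E+\tau_g[\zeta]. \tag{4}
$$

*Proof.* The forms $P,\beta,\tau_g$, and any Hermitian metric on $X$, are bounded by multiples of $g$ on $X_D$.

Apply Lemma 4 to $\varphi-c|t|^2$ and add $c|t|^2$ back. This gives smooth weights $\Phi_\delta\ge\Phi$ with
$$
i\partial\bar\partial\Phi_\delta\ge3P+c\beta-\ell_\delta g,
$$
where the $\ell_\delta\geq 0$ are uniformly bounded and tend to zero almost everywhere. Write $\gamma[\cdot]_\delta$ and $E_\delta$ for the quantities computed with $\Phi_\delta$.

*Step 1: smooth weights.* Let $\zeta^\delta$ minimize $g[\cdot]_\delta$ in the corresponding closure of $\mathcal A$. It satisfies $\bar\partial\zeta^\delta=\bar\partial\chi\wedge\xi$ and $\bar\partial^*\zeta^\delta=0$ in the sense of distributions. It is therefore smooth, by elliptic regularity.

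Put $V_j=\overline{\zeta_j^\delta}\,e^{\Phi_\delta}$. This defines a vector field $V$ with values in $K_X+L$.

For any compactly supported smooth vector field $Y$ with values in $K_X+L$, Hörmander's identity reads
$$
\int\Big|\sum_j\partial_j(e^{-\Phi_\delta}Y_j)\Big|^2e^{\Phi_\delta}d\lambda
=\int\sum_{j,k}\Big((\Phi_\delta)_{j\bar k}Y_j\bar Y_k+\partial_{\bar k}Y_j\,\overline{\partial_{\bar j}Y_k}\Big)e^{-\Phi_\delta}d\lambda. \tag{5}
$$
All three integrands are globally defined and involve no metric on $X$. The polarized identity holds when one of the two fields is supported in a chart, by two integrations by parts. A partition of unity then proves (5) on any complex manifold. This metric-free point of view is that of the $\partial\bar\partial$-Bochner formula of Siu and Berndtsson.

A local $\bar\partial$-exact $(0,n)$-form has coefficients $\sum_l\partial_{\bar l}w_{kl}$, where $(w_{kl})$ is an arbitrary antisymmetric matrix. Orthogonality of $\zeta^\delta$ to these forms says that
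$$
\partial_{\bar l}\Big(\sum_jg_{j\bar k}V_j\Big)\quad\text{is symmetric in }k,l.
$$
Put $M_{jk}=\partial_{\bar k}V_j$. In coordinates for which $g$ is the identity at a given point, the symmetry gives
$$
|M_{kl}-M_{lk}|=|T_g(e_k,e_l,V)|.
$$
So the antisymmetric part of $M$ satisfies $|M^{\rm alt}|^2=|V|_{\tau_g}^2$. Moreover, every matrix satisfies
$$
\sum_{j,k}M_{jk}\overline{M_{kj}}=|M^{\rm sym}|^2-|M^{\rm alt}|^2\ge-|M^{\rm alt}|^2 .
$$

Since $P$ is complete, there are cutoffs $0\le\rho(t)\le1$, compactly supported in $D$, with $\rho\to1$ and $\sup|d\rho|_g\to0$. Apply (5) and the last inequality to $Y=\rho V$. The terms containing $d\rho$ tend to zero in $L^2$, because $g[\zeta^\delta]_\delta<\infty$. We obtain
$$
(3P+c\beta)[\zeta^\delta]_\delta\le E_\delta+\tau_g[\zeta^\delta]_\delta+(\ell_\delta g)[\zeta^\delta]_\delta . \tag{6}
$$

*Step 2: passage to the limit.* Let $\nu=\inf_{\mathcal A}g[\cdot]$. By dominated convergence, $E_\delta\to E$, and $g[\cdot]_\delta\to g[\cdot]$ at each element of $\mathcal A$.

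Since $\Phi\le\Phi_\delta$, the form $\zeta^\delta$ lies in the $g$-closure of $\mathcal A$, and
$$
\nu\le g[\zeta^\delta]\le g[\zeta^\delta]_\delta=\inf_{\mathcal A}g[\cdot]_\delta\longrightarrow\nu .
$$
By (M), $\zeta^\delta\to\zeta$ in $g$-norm. Also, the nonnegative difference of the densities of $g[\zeta^\delta]_\delta$ and $g[\zeta^\delta]$ tends to zero in $L^1$.

It follows that $\gamma[\zeta^\delta]_\delta\to\gamma[\zeta]$ whenever $0\le\gamma\le Cg$, and that $(\ell_\delta g)[\zeta^\delta]_\delta\to0$. Thus (6) gives (4). ∎

The next lemma removes the torsion term.

**Lemma 6.** $\ 3\inf_{\mathcal A}P[\cdot]\le E$.

*Proof.* Fix $l$, with the data $\alpha_1,\dots,\alpha_k,C$ of (1), and let $\delta>0$. For $0\le j\le k$ put
$$
\nu_j=\inf_{\mathcal A}\,(P+\varepsilon_1\alpha_1+\dots+\varepsilon_j\alpha_j)[\cdot].
$$
With $\varepsilon_1,\dots,\varepsilon_{j-1}$ fixed, $\nu_j$ decreases to $\nu_{j-1}$ as $\varepsilon_j\to0$, because $\alpha_j[\cdot]$ is finite on $\mathcal A$. We can therefore choose $\varepsilon_j\le\varepsilon_{j-1}$ successively so that
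$$
\nu_j-\nu_{j-1}\le\delta\,\varepsilon_{j-1}.
$$

Let $\zeta$ be the minimizer for the resulting metric $g$, so that $g[\zeta]=\nu_k$. Since $\zeta$ is a $g$-limit of elements of $\mathcal A$, we have $(P+\sum_{i<j}\varepsilon_i\alpha_i)[\zeta]\ge\nu_{j-1}$. Subtracting gives
$$
\varepsilon_j\alpha_j[\zeta]\le\nu_k-\nu_{j-1}\le k\delta\,\varepsilon_{j-1}.
$$
Also $\nu_0\le P[\zeta]\le\nu_0+k\delta$. Now (1) and (4) yield
$$
3P[\zeta]\le E+(\eta_l\beta)[\zeta]+Ck^2\delta .
$$

Choose $\delta$ with $(k+Ck^2)\delta\le1/l$, and call the resulting minimizer $\zeta^{(l)}$. Then $P[\zeta^{(l)}]\to\nu_0$. By (M) applied to $P$,
$$
0\le(\eta_l\beta)[\zeta^{(l)}]\le(\eta_lP)[\zeta^{(l)}]\longrightarrow0 .
$$
Hence $3\nu_0\le E$. ∎

## 5. Proof of Theorem C

### 5.1. Dual norms and the case $m=1$

The idea of recovering positivity from an $L^2$ inequality is due to Berndtsson and to Deng–Ning–Wang–Zhou [DNWZ]. For $\xi$ as in Section 4, set
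$$
N_\xi(t)=\sup\Big\{\Big|\int_{X_t}u\,\xi_0\,d\lambda\Big|^2:\ u\in H^0(X_t,K_{X_t}+L),\ \int_{X_t}|u|^2e^{-\varphi}\le1\Big\}.
$$

**Proposition 7.** *If $f$ has defect at most $c$ and $i\partial\bar\partial\varphi\ge c\beta$, then $N_\xi$ and $\log N_\xi$ are essentially subharmonic.*

*Proof.* An $L^2$ top-degree form on $X_t$ annihilates all smooth $\bar\partial$-exact forms exactly when it is holomorphic. Hilbert space duality therefore gives
$$
N_\xi(t)=\inf_w\|\xi+\bar\partial w\|_t^2 , \tag{7}
$$
where $w$ runs over smooth $L^{-1}$-valued $(0,n-1)$-forms. Both sides vanish if $\varphi|_{X_t}\equiv-\infty$. It suffices to use a countable dense family $(w_i)$ of smooth forms on $X$. Thus $N_\xi$ is measurable and locally bounded.

The function $\chi$ is constant on fibres. So (7) gives $P[\zeta]\ge\int_Dp\chi N_\xi\,d\lambda$ for all $\zeta\in\mathcal A$. Apply Lemma 6 to $\xi+\bar\partial w$, which has the same function $N_\xi$. For every smooth $w$ on $X$ we get
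$$
3\int_Dp\chi N_\xi\,d\lambda\le\int_D\frac{|\chi_t|^2}{\chi}\,\|\xi+\bar\partial w\|_t^2\,d\lambda . \tag{8}
$$

Take $w=\sum_{i\le q}\rho_i(t)w_i$, where $(\rho_i)$ is a smooth partition of unity on $\mathbb C$. Derivatives of $\rho_i$ vanish on the fibres, so convexity gives
$$
\|\xi+\bar\partial w\|_t^2\le\sum_{i\le q}\rho_i(t)\,\|\xi+\bar\partial w_i\|_t^2 .
$$
Let the $\rho_i$ be mollifications of the indicator functions of a measurable partition that selects the smallest of these $q$ norms. Let the mollification radius tend to zero, and then let $q\to\infty$. By dominated convergence, we may replace the squared norm in (8) by $N_\xi(t)$. By (3),
$$
\int_DN_\xi\,\chi_{t\bar t}\,d\lambda\ge0 .
$$
This holds for every disc $D\Subset\Omega$ of radius $r\le1$. So the convolution of $N_\xi$ with the $C^2$ function $(r^2-|t|^2)_+^3$ is subharmonic. Normalizing and letting $r\to0$ shows that $N_\xi$ is essentially subharmonic.

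Replacing $\xi$ by $e^{at}\xi$ shows the same for $|e^{at}|^2N_\xi$, for every $a\in\mathbb C$. By the classical Montel–Radó criterion, $\log N_\xi$ is essentially subharmonic. ∎

Given a section $\sigma$, shrink the base and choose coordinates $(t,z)$ in which $\sigma=\{z=0\}$. In a local frame of $L^{-1}$, put
$$
\xi_\sigma=\rho(|z|)\,d\bar z_1\wedge\dots\wedge d\bar z_n,
$$
where $\rho$ is a radial bump function of integral one. Extended by zero, this form is $\bar\partial$-closed. By the mean value property it represents evaluation at $\sigma(t)$. Hence $N_{\xi_\sigma}=B_1\circ\sigma$, and Theorem C follows for $m=1$.

### 5.2. The case $m\ge2$

We adapt the Hölder argument of Berndtsson–Păun [BP2] and the mean value argument of Guan–Zhou [GZ]. Extension from a fibre of a Kähler manifold is replaced by extension on the base disc.

Put $F=mK_{X/\Omega}+L$, and let $\mathcal J$ be the ideal sheaf in (Q3). Discrete subsets of the base are removable. By Grauert's theorems and generic flatness, we may therefore assume that:

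- $h^0(X_t,F)=d$ is constant;
- $\mathcal O_X/\mathcal J$ is flat over $\Omega$;
- $R^1f_*(F\otimes\mathcal J)$ is torsion free.

We may assume $d>0$. After shrinking $\Omega$ to a disc, we also have the following two properties.

(i) Evaluation along $d$ suitable sections $\sigma_1,\dots,\sigma_d$ of $f$, with associated forms $\xi_{\sigma_i}$, identifies $f_*F$ with $\mathcal O^d$ and each $H^0(X_t,F)$ with $\mathbb C^d$.

(ii) The sheaf $f_*(F\otimes\mathcal J)$ has generators $U_1,\dots,U_q$ such that each $t\mapsto I_t(U_i)$ is integrable. Their restrictions to $X_t$ span a space containing every $u$ with $I_t(u)<\infty$.

To see the last assertion, note that by (Q1) such a $u$ is a section of the image of $F\otimes\mathcal J$ in $F|_{X_t}$. Flatness identifies this image with $(F\otimes\mathcal J)\otimes\mathcal O_{X_t}$. Torsion freeness of $R^1f_*(F\otimes\mathcal J)$ then lifts $u$.

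Call $t_0$ *good* if it is a Lebesgue point of all the functions $I_t(\sum a_iU_i)$ with $a_i\in\mathbb Q+i\mathbb Q$. Almost every point is good. Since $2/m\le1$,
$$
\Big|I_t\Big(\sum a_iU_i\Big)-I_t\Big(\sum a_i'U_i\Big)\Big|\le\sum|a_i-a_i'|^{2/m}I_t(U_i)
$$
wherever all $I_t(U_i)$ are finite. Consequently, if $t_0$ is good and $U$ is any section of $F\otimes\mathcal J$ near $X_{t_0}$, the means of $I_t(U)$ over discs shrinking to $t_0$ tend to $I_{t_0}(U)$.

**Claim.** *Let $t_0$ be good, let $D\Subset\Omega$ be a disc centred at $t_0$, and let $I_{t_0}(u)=1$. Then $u$ has an extension $U\in H^0(X_D,F)$ with $\operatorname{mean}_DI_t(U)\le1$.*

*Proof.* By (ii), Montel's theorem and Fatou's lemma, some extension $U$ minimizes $J=\operatorname{mean}_DI_t(U)$, and $0<J<\infty$.

The weight
$$
\psi=\tfrac{m-1}m\log|U|^2+\tfrac1m\varphi
$$
defines a metric on $F-K_{X/\Omega}$ over $X_D$ with curvature at least $c\beta$. For $v,y\in\mathbb C^d$, put
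$$
H_t(v)=\int_{X_t}|v|^2e^{-\psi}\in[0,\infty],\qquad N_t(y)=\sup\{|y\cdot v|^2:H_t(v)\le1\}.
$$
Then $H_t(U)=I_t(U)$ for almost every $t$. The $N_t$ are semipositive Hermitian forms, locally bounded in $t$, and
$$
H_t(v)=\sup_y\big(2\operatorname{Re}(y\cdot v)-N_t(y)\big). \tag{9}
$$
Apply Proposition 7 to the weight $\psi$ and the forms $\sum y_i(t)\xi_{\sigma_i}$. It shows that $N_t(y(t))$ is essentially subharmonic for every local holomorphic map $y$.

Let $N^\delta$ be the radial mollification of $N$ in $t$, plus $\delta|y|^2$. This is a smooth metric for which squared norms of holomorphic sections are subharmonic. Its dual metric $H^\delta$ is therefore semipositively curved.

For almost every $t$ we have $N_t^\delta\ge N_t$ and $N_t^\delta\to N_t$. In particular, $H^\delta_t(U)\le I_t(U)$ almost everywhere. Since $t_0$ is good and $H^\delta$ is continuous, $H^\delta_{t_0}(u)\le1$.

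By (Q2), there are extensions $U^\delta$ of $u$, over concentric discs increasing to $D$, for which $H_t^\delta(U^\delta)$ has mean at most $1$. The $N^\delta$ are locally uniformly bounded, so a subsequence of the $U^\delta$ converges to an extension $U'$ over $D$. By (9) and Fatou's lemma, $\operatorname{mean}_DH_t(U')\le1$.

Minimality of $J$ and Hölder's inequality now give
$$
J\le\operatorname{mean}_DI_t(U')\le\big(\operatorname{mean}_DH_t(U')\big)^{1/m}J^{(m-1)/m}\le J^{(m-1)/m}.
$$
Hence $J\le1$. ∎

Put $b=\log B_m\circ\sigma$. By the definition of $B_m$,
$$
b(t)\ge\log|U(\sigma(t))|^2-m\log I_t(U) \tag{10}
$$
whenever $0<I_t(U)<\infty$. Unless $b\equiv-\infty$, property (ii) gives an index $i$ with $U_i\circ\sigma\not\equiv0$. Then (10) shows that $b$ is locally integrable.

Apply (10) to the extension in the Claim. Subharmonicity of $\log|U\circ\sigma|$ and Jensen's inequality give $\operatorname{mean}_Db\ge\log|u(\sigma(t_0))|^2$. Taking the supremum over $u$, we get
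$$
b(t_0)\le\operatorname{mean}_Db
$$
for almost every $t_0$ and every disc $D\Subset\Omega$ centred there. Divide the difference by the squared radius and let the radius tend to zero. This gives $\Delta b\ge0$ in the sense of distributions, and Theorem C is proved. ∎

## 6. Proofs of the positivity statements

By Lemma 1 and removability of analytic sets, we may work locally over $S^\circ$. For Theorem B and cases (b)–(d), we apply Theorem C to the families induced over affine lines. If $\varphi\equiv-\infty$ on such a family, then $B_m=0$ there and there is nothing to check.

### Theorem B

Fix $s_0\in S$ and $\delta>0$. On a small coordinate ball about $s_0$, choose a quadratic function $q$ with
$$
\kappa\le i\partial\bar\partial q\le\kappa+\delta\, i\partial\bar\partial|s|^2 .
$$
On each line, $i\partial\bar\partial q=c\beta$ for a constant $c\ge0$. By Lemma 3, the induced family has defect at most $c$.

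The weight $\varphi+mq$ has curvature at least $mc\beta$ on this family, and its kernel is $e^{mq}B_m$. So $\log B_m+mq$ is essentially psh near $X_{s_0}$.

Since $X$ is connected, either $B_m=0$ almost everywhere or $\log B_m\in L^1_{\rm loc}$. In the second case, as $s_0$ was arbitrary,
$$
i\partial\bar\partial\log B_m\ge-mf^*(\kappa+\delta\, i\partial\bar\partial|s|^2)
$$
over the whole coordinate chart. Let $\delta\to0$. ∎

### Theorem A(b)

Write the composition as $X^k\to X^{k-1}\to\dots\to X^0$, with maps $f_j:X^j\to X^{j-1}$ and with $X^0$ a coordinate ball. Let $\omega_0$ be the Euclidean metric.

For $j\ge1$, choose a partition of unity $(\rho_a)$ on $X^{j-1}$ and Kähler forms $\omega_{j,a}$ on the preimages of the corresponding open sets. Then $\omega_j=\sum_a(\rho_a\circ f_j)\omega_{j,a}$ is a Hermitian metric on $X^j$, and
$$
\partial\omega_j=\sum_af_j^*(\partial\rho_a)\wedge\omega_{j,a}.
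$$
Let $\alpha_j$ be the pullback of $\omega_j$ to $X^k$. On compact sets, $\partial\rho_a$ is bounded with respect to $\omega_{j-1}$, and $\omega_{j,a}$ is bounded with respect to $\omega_j$ over the support of $\rho_a$.

The displayed formula therefore gives (2) on the family over any line. Lemma 2 and Theorem C apply. ∎

### Theorem A(c)

Restrict to a line, and let $\alpha$ be the given form. Put $\alpha_1=\alpha+\beta$, and let $\alpha_2$ be any Hermitian metric. Since $\alpha_1$ is closed, (2) holds for $j=1$.

The kernel of $\alpha_1$ has dimension at most one. So, on a compact set, its second smallest eigenvalue with respect to $\alpha_2$ has a positive lower bound.

Let $e$ be a unit eigenvector for the smallest eigenvalue. Write $A=ae+A'$ and $B=be+B'$ with $A',B'\perp e$. Then $|A'|_{\alpha_2}\le C|A|_{\alpha_1}$ and $|B'|_{\alpha_2}\le C|B|_{\alpha_1}$. Moreover,
$$
A\wedge B=A'\wedge B+ae\wedge B'.
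$$
The tensor $T_{\alpha_2}$ is bounded and alternating in $A,B$. This proves (2) for $j=2$. Lemma 2 and Theorem C apply. ∎

For $n=1$, case (c) applies to every $f$, with $\alpha=0$. From now on let $n\ge2$.

### Theorem A(d)

Restrict to a line, and fix a relatively compact disc $D$. Let $\alpha$ be the given closed form, and let $\omega$ be Kähler on the fibres.

The hypothesis gives $\int_{X_t}\alpha^j\wedge\omega^{n-j}\ge0$ for all $j$, with strict inequality for $j=n-1$. For $l\ge1$ the class of $\omega+l\alpha$ is Kähler on each fibre. Uniformly on $\overline D$,
$$
v_l(t):=\frac{\int_{X_t}(\omega+l\alpha)^n}{\int_{X_t}\omega^n}\ge C^{-1}l^{n-1}.
$$

By Yau's theorem, there is a function $u_l$ with fibrewise mean zero such that $\omega_l'=\omega+l\alpha+i\partial\bar\partial u_l$ is Kähler on each fibre and satisfies $(\omega'_l)^n=v_l\,\omega^n$ there. By uniqueness and the implicit function theorem, $u_l$ is smooth on the total space.

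Put $\omega_l=\omega+\omega_l'$ and write $\theta_{\omega_l}=\eta_l\beta$. Let $\mu_1\le\dots\le\mu_n$ be the fibrewise eigenvalues of $\omega_l'$ with respect to $\omega$. Since $T_{\omega_l}=2T_\omega$ and $\mu_1\cdots\mu_n=v_l$,
$$
\eta_l\le\frac{C}{(1+\mu_1)(1+\mu_2)}\le C\min\Big(1,\frac{\mu_3\cdots\mu_n}{v_l}\Big).
$$
Thus the $\eta_l$ are uniformly bounded, and
$$
\int_{X_t}\eta_l\,\omega^n\le\frac C{v_l}\int_{X_t}(\omega_l')^{n-2}\wedge\omega^2
=\frac C{v_l}\int_{X_t}(\omega+l\alpha)^{n-2}\wedge\omega^2=O(1/l).
$$
So $\eta_l\to0$ in measure. Lemma 3, applied to each $\omega_l$, shows that the family has defect at most $0$. Theorem C applies. ∎

### Theorem A(a)

We reduce to (b) outside a closed pluripolar subset of $S^\circ$.

*Step 1: spreading out meromorphic functions.* Consider the relative Douady space of $X_{S^\circ}\times\mathbb P^{n-1}\to S^\circ$. By (Q4), its reduction is a countable union of locally closed submanifolds on which the map to $S^\circ$ has constant rank. The images of those of rank less than $\dim S$ form a pluripolar set. Let $\Sigma$ be the union of this set with the exceptional set in the hypothesis.

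Fix $s\in S^\circ\setminus\Sigma$. There is a dominant meromorphic map $X_s\dashrightarrow\mathbb P^{n-1}$. Its graph $\Gamma_s$ is a point of a stratum that maps submersively to $S^\circ$. A local section through this point gives a closed subspace
$$
\Gamma\subset X_W\times\mathbb P^{n-1},
$$
flat over a ball $W\ni s$, whose fibre at $s$ is $\Gamma_s$.

Choose $x\in X_s$ at which the meromorphic map is holomorphic and submersive. The proper map $\Gamma\to X_W$ has a single reduced point as its fibre over $x$. It is therefore a closed embedding over a neighbourhood of $x$. By flatness, $\Gamma$ has dimension $\dim X$ at that point. So the map is an isomorphism over a neighbourhood of $x$.

Let $\Gamma'$ be the reduced irreducible component through that point. Then $\Gamma'\to X_W$ is a proper modification. The map $\Gamma'\to W\times\mathbb P^{n-1}$ is proper and surjective, of relative dimension one.

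*Step 2: a tower of two locally projective maps.* Shrink $W$. Flattening and resolution give a projective modification $Y\to W\times\mathbb P^{n-1}$, with $Y$ smooth, such that the reduced strict transform $Z\to Y$ of $\Gamma'$ has only one-dimensional fibres.

The map $Z\to Y$ is locally projective. Indeed, fix $y\in Y$. On each component of the reduced fibre, choose a smooth point of that fibre and a local function on $Z$ that cuts out this point on the component. Over a small neighbourhood of $y$, these functions define closed Cartier divisors that are finite over $Y$. Their sum is ample on $Z_y$, hence relatively ample near $y$.

Let $X'\to Z$ be a projective resolution. Then $X'\to Y$ and $Y\to W$ are locally projective maps of manifolds, hence locally Kähler. By (b), the map $X'\to W$ has Bergman positivity.

*Step 3: descent.* For general $s'\in W$, the map $X'_{s'}\to X_{s'}$ is a modification of manifolds. Pullback identifies the twisted $m$-canonical forms on these two fibres and preserves $I_{s'}$. The two kernels therefore agree outside a proper analytic subset. By Lemma 1 and removability, $\log B_m$ is essentially psh on $X_W$.

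The union of all such balls $W$ is open. Its complement in $S^\circ$ is closed and contained in $\Sigma$. The preimage of this complement is a closed pluripolar subset of $X_{S^\circ}$, and so it is removable. ∎

## 7. Sharpness

We use the classical twistor family of tori, which goes back to Blanchard and Atiyah [A]. Give $X=(\mathbb C^2/\mathbb Z[i]^2)\times\mathbb C$ the complex structure with local holomorphic coordinates
$$
w_1=z_1+t\bar z_2,\qquad w_2=z_2-t\bar z_1,\qquad t .
$$
Projection to $t$ makes $X$ a smooth family of complex $2$-tori. Since $|w|^2=(1+|t|^2)|z|^2$, the volume of $X_t$ in the coordinates $w$ is $(1+|t|^2)^2$.

Take $(L,h)$ trivial. In the frame $(dw_1\wedge dw_2)^m$, the kernel $B_m$ is a constant multiple of $(1+|t|^2)^{-2m}$. Hence
$$
i\partial\bar\partial\log B_m=-m\kappa,\qquad\kappa=\frac{2\,i\,dt\wedge d\bar t}{(1+|t|^2)^2}. \tag{11}
$$

The forms $\vartheta_1=dz_1+t\,d\bar z_2$ and $\vartheta_2=dz_2-t\,d\bar z_1$ are global $(1,0)$-forms. The form $\omega=i\sum\vartheta_j\wedge\bar\vartheta_j$ is Kähler on the fibres. We have
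$$
d\vartheta_1=dt\wedge d\bar z_2,\qquad d\vartheta_2=-dt\wedge d\bar z_1,
$$
and $d\bar z_j=\bar\vartheta_j/(1+|t|^2)$ modulo $\vartheta_1,\vartheta_2$. So the coefficient of $dt\wedge\bar\vartheta_1\wedge\bar\vartheta_2$ in $d\omega$ is $-2i/(1+|t|^2)$. Therefore
$$
|T_\omega(e_1,e_2,V)|=\frac{2\,|dt(V)|}{1+|t|^2},\qquad\text{that is,}\qquad\theta_\omega=f^*\kappa .
$$
By (11), equality holds in Theorem B.

For $n>2$, take the product with a fixed abelian variety of dimension $n-2$, and add a flat Kähler form on that factor to $\omega$. Neither (11) nor $\theta_\omega$ changes, so equality still holds.

The fibres of this family have algebraic dimension at least $n-2$. The Kähler form of the abelian factor pulls back to a closed semipositive form whose fibrewise rank and numerical dimension are $n-2$. For $n=2$, use the zero form. By (11), Bergman positivity fails. Thus $n-1$ cannot be lowered in (a), (c) or (d), and the proofs of Theorems A and B are complete. ∎
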